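\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A conjecture of Vasconcelos on second powers]{Counterexamples to a conjecture of Vasconcelos on Cohen-Macaulay second powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Vasconcelos, in the general form given by Simis, Vasconcelos and Villarreal, asserts that a syzygetic Cohen-Macaulay ideal $I$ of a regular local ring is Gorenstein if $I/I^2$ is Cohen-Macaulay. We disprove it. There are counterexamples in every characteristic and every height at least four, and prime ones in every height at least five. In height three, where the conjecture was first posed, we prove it for all ideals of type two and for all homogeneous ideals with a pure resolution.
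\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Rinaldo, Terai and Yoshida \cite{RTY} showed that a Stanley-Reisner ideal is Gorenstein if its second power is Cohen-Macaulay over every field. A Cohen-Macaulay square also forces the Gorenstein property for perfect prime ideals of height two \cite{He}, and for licci ideals which are generically complete intersections \cite{HU}. Behind these results stands the conjecture below, which is quoted in \cite[Section 2]{RTY}. Vasconcelos posed it in height three \cite[Conjecture (B)]{Va}, and it was extended to all heights in \cite[Conjecture 3.12]{SVV}; see also the survey \cite{VV}. An ideal $I$ is \textit{syzygetic} if the natural map $\Sym^2 I\to I^2$ is bijective.

\begin{conj}\label{Conj}
Let $I$ be a syzygetic ideal of a regular local ring $R$. If $R/I$ and $I/I^2$ are Cohen-Macaulay, then $R/I$ is Gorenstein.
\end{conj}

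The closest earlier work is that of Mantero and Xie \cite{MX}. They studied the variant in which ``syzygetic'' is replaced by ``generically a complete intersection'', and proved it for several classes of ideals. By a computer calculation made with the help of Migliore, they found that ten points in $\mathbb P^5$ refute this variant. They left Conjecture \ref{Conj} itself open.

Two questions guide this paper:
\begin{enumerate}
\item Is Conjecture \ref{Conj} true, at least for prime ideals?
\item If it is not, in which heights can it hold?
\end{enumerate}

For the first question we return to the example of \cite{MX} and prove that the ideal of ten general points is syzygetic. The same argument proves, without a computer and in every characteristic, that its square is Cohen-Macaulay. For the second question we give a different counterexample in height four, and positive results in height three. The following theorem collects what we obtain.

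\begin{thm}\label{IntroMain}
Let $K$ be an infinite field.
\begin{enumerate}
\item The ideal $I\subseteq S=K[x_0,\ldots,x_5]$ of ten general points in $\mathbb P^5$ is syzygetic, and $S/I$ and $I/I^2$ are Cohen-Macaulay, but $S/I$ is not Gorenstein.
\item In every characteristic and every height at least five, there is a prime ideal for which Conjecture \ref{Conj} fails.
\item Conjecture \ref{Conj} fails in height four, for the ideal of seven general quadrics in four variables over $K$.
\item Conjecture \ref{Conj} holds in height three for ideals of type two, and for homogeneous ideals with a pure resolution.
\end{enumerate}
\end{thm}

To our knowledge, apart from the classes of ideals in \cite{HU, MX, RTY}, the height three case was known only for almost complete intersections and for homogeneous ideals which have both type two and a pure resolution; see \cite{Va}.

We do not settle height three completely. It is now the only undecided height (see Remark \ref{HeightTwo}). Also, our example of height four is not reduced. Thus two questions remain.

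\begin{quest}
Does Conjecture \ref{Conj} hold for all ideals of height three and type at least three?
\end{quest}

\begin{quest}
Does Conjecture \ref{Conj} hold for radical ideals of height four?
\end{quest}

The paper is arranged as follows. Section 1 contains notation and the standard facts that we use.

In Section 2 we show that the cubic syzygies of an Artinian reduction of ten general points are Koszul syzygies (Theorem \ref{TenE}). For this we specialize the points to the ten nonempty faces of a pentagon.

In Section 3 we deduce parts (1) and (2) by a count of Hilbert functions (Theorem \ref{Main} and Corollary \ref{Prime}), and we prove part (3) (Theorem \ref{Four}).

In Section 4, which is independent of Sections 2 and 3, we prove part (4) (Theorem \ref{Three}). The main point is that a counterexample of height three lies in the ideal of $2\times2$ minors of the last matrix of its resolution.

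\section{Preliminaries}

All rings are Noetherian, and polynomial rings carry the standard grading. We refer to \cite{BH} for unexplained terminology. Throughout, $K$ is an infinite field. A property holds for a \textit{general} member of an irreducible family if it holds on a nonempty Zariski open subset.

\subsection{Syzygetic ideals}
Let $I=(f_1,\ldots,f_m)$ be an ideal of a ring $R$, and put
\[
\delta(I)=\Ker(\Sym^2_R I\longrightarrow I^2).
\]
Let $Z_1\subseteq R^m$ be the module of syzygies of $f_1,\ldots,f_m$, and let $H_1$ be the first Koszul homology, that is, $Z_1$ modulo the Koszul syzygies. By Simis and Vasconcelos \cite{SV} there is an exact sequence
\begin{equation}\label{eq:SV}
0\longrightarrow\delta(I)\longrightarrow H_1\longrightarrow (R/I)^m\longrightarrow I/I^2\longrightarrow0.
\end{equation}
So $I$ is syzygetic if and only if every syzygy with entries in $I$ is a combination of Koszul syzygies. If the $f_i$ are homogeneous, then \eqref{eq:SV} preserves degrees, where the $i$th basis vector of $R^m$ has degree $\deg f_i$. The formation of $\delta(I)$ commutes with flat base change.

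\subsection{Cohen-Macaulay squares}
Let $I\neq0$ be a proper ideal of a regular local ring $R$, or a proper homogeneous ideal of a polynomial ring $R$, such that $R/I$ is Cohen-Macaulay. The module $I/I^2$ has the same support as $R/I$. By the depth lemma, it is Cohen-Macaulay if and only if $R/I^2$ is. In the homogeneous case, each property in Conjecture \ref{Conj} holds if and only if it holds at the homogeneous maximal ideal. Hence a homogeneous counterexample gives a local one.

\begin{lemma}\label{AddVar}
If $I\subseteq S$ is a homogeneous counterexample to Conjecture \ref{Conj}, then so is $I'=(I,y)\subseteq S[y]$, where $y$ is a new variable.
\end{lemma}

\begin{proof}
We have $S[y]/I'=S/I$, and $S[y]/I'^2=S/I^2\oplus(S/I)y$ is Cohen-Macaulay. Let $I=(f_1,\ldots,f_m)$, and let $\sum a_if_i+by=0$ with $a_i,b\in I'$. After subtracting Koszul syzygies between $y$ and the $f_i$, we may assume that $a_i\in I'\cap S=I$. Then $b=0$, and $(a_i)$ is a combination of Koszul syzygies because $I$ is syzygetic.
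\end{proof}

\subsection{Points in projective space}
Put $S=K[x_0,\ldots,x_n]$ and $T=S/(x_0)=K[x_1,\ldots,x_n]$. Let $I\subseteq S$ be the ideal of $s$ distinct $K$-rational points of $\mathbb P^n$, none of which lies on $x_0=0$. Then $S/I$ is Cohen-Macaulay of dimension one, and $x_0$ is a nonzerodivisor on it. We call $J=IT$ the \textit{Artinian reduction} of $I$. We have $J\cong I/x_0I$ and $\dim_K T/J=s$. The ideal $I^2$ defines a scheme of length $n+1$ at each point, so
\begin{equation}\label{eq:double}
\dim_K (I^2)_j=\dim_K S_j-(n+1)s\qquad(j\gg0).
\end{equation}
A form is \textit{singular} at a point if it vanishes there together with all its first partial derivatives.

\subsection{Free complexes}
We use the acyclicity lemma of \cite{PS} in the following form (see also \cite{BE}): a complex $0\to L_r\to\cdots\to L_0$ of finite free $R$-modules is acyclic if it is acyclic at every prime $\frp$ with $\depth R_{\frp}<r$.

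Suppose that a graded module of codimension three over a polynomial ring $S$ has a finite free resolution with terms $\bigoplus_jS(-j)^{\beta_{ij}}$. Then $\sum(-1)^i\beta_{ij}z^j$ is divisible by $(1-z)^3$. This gives the Herzog-K\"uhl equations \cite{HK}:
\begin{equation}\label{eq:HK}
\sum_{i,j}(-1)^i\beta_{ij}\,q(j)=0\quad\text{for every real polynomial $q$ with $\deg q\le2$.}
\end{equation}

\section{Syzygies of quadrics and the pentagon}

Let $T=K[x_1,\ldots,x_n]$. This section is concerned with two conditions on a subspace $W\subseteq T_2$:
\begin{enumerate}
\item[(E1)] $WT_1=T_3$.
\item[(E2)] The complex $\bigwedge^2W\otimes T_1\to W\otimes T_3\to T_5$ is exact.
\end{enumerate}
The complex in (E2) is the degree five part of the Koszul complex on a basis of $W$. So (E2) says that the Koszul homology $H_1(W;T)$ vanishes in degree five. Exactness of the fibers of a complex of vector bundles is an open condition. Therefore (E1) and (E2) define open subsets of each Grassmannian of $T_2$. Our goal is the next theorem.

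\begin{thm}\label{TenE}
Let $J\subseteq T=K[x_1,\ldots,x_5]$ be the Artinian reduction of the ideal of ten general points in $\mathbb P^5$. Then $T/J$ has Hilbert function $(1,5,4)$, and $J$ is generated by an $11$-dimensional space of quadrics which satisfies {\rm(E1)} and {\rm(E2)}.
\end{thm}

The two conditions are useful because they determine the Hilbert function of the symmetric square.

\begin{lemma}\label{SymHF}
Suppose that $W$ satisfies {\rm(E1)} and {\rm(E2)}, and put $J=(W)$. Then $\delta(J)_j=0$ for $j\neq4$, and
\[
(\Sym^2J)_j\cong
\begin{cases}
0&\text{if }j<4,\\
\Sym^2_KW&\text{if }j=4,\\
T_j&\text{if }j\ge5.
\end{cases}
\]
\end{lemma}

\begin{proof}
The assertions for $j\le4$ hold because $J$ is generated in degree two. By (E1), $T/J$ vanishes in degrees at least three. The module $\Tor_2^T(T/J,K)$ is a subquotient of $\bigwedge^2T_1\otimes T/J$, so it vanishes in degrees at least five. Hence the syzygies of a basis of $W$ are generated in degrees at most four, and so is $H_1(W;T)$. By (E2) we get $H_1(W;T)_j=0$ for all $j\ge5$. For these $j$ the sequence \eqref{eq:SV} gives $\delta(J)_j=0$, while $T_j=WT_{j-2}=WJ_{j-2}=(J^2)_j$.
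\end{proof}

When $W$ contains the squares of the variables, duality turns (E2) into a small linear problem.

\begin{lemma}\label{Dual}
Let $B=T/(x_1^2,\ldots,x_n^2)$, let $F\subseteq B_2$ be a subspace, and let $W\subseteq T_2$ be its preimage. Then the following conditions are equivalent:
\begin{enumerate}
\item $W$ satisfies {\rm(E2)}.
\item Every linear map $\varphi\colon F\to B_{n-3}$ with $f\varphi(g)=g\varphi(f)$ for all $f,g\in F$ is multiplication by an element of $B_{n-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x_1^2,\ldots,x_n^2$ is a regular sequence, $H_1(W;T)\cong H_1(F;B)$. So (1) is the exactness of $\bigwedge^2F\otimes B_1\to F\otimes B_3\to B_5$. The pairings $B_i\times B_{n-i}\to B_n\cong K$ are perfect. They identify the dual complex with
\[
B_{n-5}\longrightarrow\Hom_K(F,B_{n-3})\longrightarrow\Hom_K({\textstyle\bigwedge^2}F,B_{n-1}).
\]
Here the first map sends $b$ to multiplication by $b$, and the second sends $\varphi$ to the map $f\wedge g\mapsto f\varphi(g)-g\varphi(f)$.
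\end{proof}

Now let $n=5$, and read the subscripts of $x_1,\ldots,x_5$ modulo five. Let $\Delta$ be the pentagon with edges $\{i-1,i+1\}$. Put
\[
e_i=x_{i+2}x_{i+3},\qquad c_i=x_{i-1}x_{i+1},\qquad h=c_1+\cdots+c_5.
\]
Then $(e_1,\ldots,e_5)$ is the Stanley-Reisner ideal of $\Delta$.

\begin{lemma}\label{Pentagon}
The space $W_\Delta=\langle x_1^2,\ldots,x_5^2,\,e_1,\ldots,e_5,\,h\rangle$ satisfies {\rm(E1)} and {\rm(E2)}.
\end{lemma}

\begin{proof}
Every squarefree cubic monomial is divisible by some $e_i$. This gives (E1).

For (E2) we apply Lemma \ref{Dual} to $F=\langle e_1,\ldots,e_5,h\rangle$. The $e_i$ and $c_i$ form a basis of $B_2$, and the monomials $y_i=\prod_{j\neq i}x_j$ form a basis of $B_4$. In $B$ we have
\begin{align}
e_k\sum_j(\alpha_je_j+\beta_jc_j)&=\alpha_{k-2}\,y_{k-1}+\beta_k\,y_k+\alpha_{k+2}\,y_{k+1},\label{eq:e}\\
c_kh&=y_{k-2}+y_{k+2}.\label{eq:c}
\end{align}
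Let $\varphi\colon F\to B_2$ satisfy $f\varphi(g)=g\varphi(f)$ for all $f,g\in F$. We must show that $\varphi$ is multiplication by a scalar. Write $\varphi(e_i)=\sum_j(a_{i,j}e_j+b_{i,j}c_j)$.

By \eqref{eq:e}, the equation $e_{i+2}\varphi(e_i)=e_i\varphi(e_{i+2})$ reads
\[
a_{i,i}y_{i+1}+b_{i,i+2}y_{i+2}+a_{i,i-1}y_{i+3}
=a_{i+2,i+3}y_{i-1}+b_{i+2,i}y_i+a_{i+2,i+2}y_{i+1}.
\]
Hence all the $a_{i,i}$ are equal to one scalar $\lambda$, and $a_{i,i\pm1}=b_{i,i\pm2}=0$ for all $i$. The equation $e_{i+1}\varphi(e_i)=e_i\varphi(e_{i+1})$ now reads
\[
b_{i,i+1}y_{i+1}+a_{i,i+3}y_{i+2}=a_{i+1,i+3}y_{i-1}+b_{i+1,i}y_i.
\]
Hence $a_{i,i\pm2}=b_{i,i\pm1}=0$ for all $i$.

After subtracting multiplication by $\lambda$, we therefore have $\varphi(e_i)=b_{i,i}c_i$. Write $\varphi(h)=\sum_j(\alpha_je_j+\beta_jc_j)$. By \eqref{eq:e} and \eqref{eq:c}, the equation $e_i\varphi(h)=h\varphi(e_i)$ reads
\[
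\alpha_{i-2}y_{i-1}+\beta_iy_i+\alpha_{i+2}y_{i+1}=b_{i,i}(y_{i-2}+y_{i+2}).
\]
The five monomials here are distinct, so all the coefficients vanish. Thus $\varphi=0$.
\end{proof}

It remains to realize $W_\Delta$ by ten points.

\begin{proof}[Proof of Theorem \ref{TenE}]
Let $\mathcal U\subseteq(\mathbb P^5)^{10}$ be the open set of tuples of distinct points off $x_0=0$ which span $\mathbb P^5$ and impose independent conditions on quadrics. The last two requirements mean that $T/J$ has Hilbert function $(1,5,4)$. Over $\mathcal U$ the spaces $I_2$ form a vector bundle of rank $11$, and $I_2\to T_2$ is injective because $I_1=0$. So $J_2$ defines a morphism from $\mathcal U$ to a Grassmannian of $T_2$. The locus where $J_2$ satisfies (E1) and (E2) is therefore open, and on it $J=(J_2)$. We only need to show that this locus is not empty.

Take the ten points $(1:\chi_\sigma)$, where $\chi_\sigma\in\{0,1\}^5$ is the characteristic vector of a vertex or an edge $\sigma$ of $\Delta$. The quadrics
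\[
x_i(x_i-x_0),\qquad e_i,\qquad h-x_0(x_1+\cdots+x_5)+x_0^2\qquad(1\le i\le5)
\]
vanish at these points. Indeed, the last one takes the value $0-1+1$ at a vertex and $1-2+1$ at an edge. Thus $J\supseteq(W_\Delta)$. The ring $T/(W_\Delta)$ has Hilbert function $(1,5,4)$, and $T/J$ has length ten. Hence $J=(W_\Delta)$, and Lemma \ref{Pentagon} finishes the proof.
\end{proof}

\section{Cohen-Macaulayness of the square versus Gorensteinness}

We now turn to the counterexamples. The following is the main theorem of the paper.

\begin{thm}\label{Main}
Let $I\subseteq S=K[x_0,\ldots,x_5]$ be the ideal of ten general points in $\mathbb P^5$. Then $I$ is syzygetic, and $S/I$, $S/I^2$ and $I/I^2$ are Cohen-Macaulay. The $h$-vector of $S/I$ is $(1,5,4)$, so $S/I$ is not Gorenstein.
\end{thm}

We need one more open condition. It is a case of the Alexander-Hirschowitz theorem \cite{AH}; we include a direct proof which works in every characteristic.

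\begin{lemma}\label{Cubic}
No nonzero cubic form is singular at ten general points of $\mathbb P^5$.
\end{lemma}

\begin{proof}
By semicontinuity one example suffices. Name the coordinates $z_1,\ldots,z_6$, and choose $\lambda\in K\setminus\{0,1\}$. Take the six coordinate points together with
\begin{align*}
p_{12}&=(0:0:1:1:1:1),&p_{34}&=(1:1:0:0:1:1),\\
p_{56}&=(1:1:1:1:0:0),&p_{13}&=(0:1:0:1:1:\lambda).
\end{align*}
Let $g$ be a cubic which is singular at all of them. The coordinate points force every monomial of $g$ to be squarefree.

Let $p$ be one of the other four points, and let $\sigma$ be its support, so that $\sharp(\sigma)=4$. For $i\in\sigma$, the value of $g-z_i\,\partial g/\partial z_i$ at $p$ is a nonzero multiple of the coefficient of $\prod_{j\in\sigma\setminus\{i\}}z_j$ in $g$. So this coefficient is zero. Hence the support of each monomial of $g$ meets each of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ and $\{1,3\}$. That is,
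\[
g=z_1z_3\ell_1+z_1z_4\ell_2+z_2z_3\ell_3
\]
with linear forms $\ell_i$ in $z_5,z_6$.

Evaluating $\partial g/\partial z_1$ at $p_{13}$ and $\partial g/\partial z_4$ at $p_{34}$ gives $\ell_2(1,\lambda)=\ell_2(1,1)=0$. Evaluating $\partial g/\partial z_3$ at $p_{13}$ and $\partial g/\partial z_2$ at $p_{12}$ gives the same for $\ell_3$. So $\ell_2=\ell_3=0$. Finally, the values of $\partial g/\partial z_5$ and $\partial g/\partial z_6$ at $p_{56}$ give $\ell_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $(\mathbb P^5)^{10}$ is irreducible, we may assume that the conclusions of both Theorem \ref{TenE} and Lemma \ref{Cubic} hold. Let $J\subseteq T=S/(x_0)$ be the Artinian reduction of $I$, and put $M=\Sym^2_SI$. From $I/x_0I\cong J$ we get
\begin{equation}\label{eq:base}
M/x_0M\cong\Sym^2_TJ.
\end{equation}

\begin{description}
\item[Claim 1] $I$ is syzygetic.
\end{description}
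Put $N=0:_Mx_0$, and consider the exact sequence
\[
0\longrightarrow N(-1)\longrightarrow M(-1)\xrightarrow{\ x_0\ }M\longrightarrow M/x_0M\longrightarrow0.
\]
By \eqref{eq:base} and Lemma \ref{SymHF}, for $j\ge5$ we have
\begin{align*}
\dim_KM_j+\sum_{i<j}\dim_KN_i&=\binom{12}{2}+\sum_{i=5}^j\dim_KT_i\\
&=66+\dim_KS_j-\dim_KS_4\\
&=\dim_KS_j-60,
\end{align*}
as $\dim_KS_4=126$. By \eqref{eq:double}, the last number equals $\dim_K(I^2)_j$ for $j\gg0$. But $M$ maps onto $I^2$. It follows that $N=0$, and that $\delta(I)_j=0$ for $j\gg0$. So the submodule $\delta(I)$ of $M$ is killed by a power of $x_0$, while $x_0$ is a nonzerodivisor on $M$. Hence $\delta(I)=0$.

\begin{description}
\item[Claim 2] $x_0$ is a nonzerodivisor on $S/I^2$.
\end{description}
By Claim 1 and \eqref{eq:base}, the natural map $\Sym^2J\to T$ is identified with $I^2/x_0I^2\to S/(x_0)$. Therefore
\[
\delta(J)\cong(I^2\cap x_0S)/x_0I^2\cong\bigl((I^2:x_0)/I^2\bigr)(-1).
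\]
By Lemma \ref{SymHF}, the module $(I^2:x_0)/I^2$ is concentrated in degree three. Let $g$ be a cubic with $x_0g\in I^2$. Then $x_0g$ is singular at the ten points. As $x_0$ vanishes at none of them, $g$ is singular there too. Lemma \ref{Cubic} gives $g=0$, which proves the claim.

\smallskip
Since $\dim S/I^2=1$, Claim 2 shows that $S/I^2$ is Cohen-Macaulay, and hence so is $I/I^2$. The socle of $T/J$ contains the four-dimensional space $(T/J)_2$, so $S/I$ is not Gorenstein.
\end{proof}

Taking the ten points to be conjugate over the base field, we obtain prime ideals.

\begin{cor}\label{Prime}
Suppose that $K$ has a separable field extension $L$ of degree ten; for instance, let $K=\mathbb Q$ or $K=\mathbb F_p(s)$. Then for every $c\ge5$ there is a syzygetic homogeneous prime ideal $P$ of height $c$ in $S=K[x_0,\ldots,x_c]$ such that $S/P$ and $P/P^2$ are Cohen-Macaulay, but $S/P$ is not Gorenstein.
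\end{cor}

\begin{proof}
By Lemma \ref{AddVar} we may assume that $c=5$. Let $\overline K$ be an algebraic closure of $K$. The ten $K$-embeddings of $L$ in $\overline K$ give an isomorphism $L^6\otimes_K\overline K\cong(\overline K^6)^{10}$. Since $K$ is infinite, $L^6$ is Zariski dense in this vector space. So we can choose $(\theta_0,\ldots,\theta_5)\in L^6$ whose conjugates are ten points for which Theorem \ref{Main} holds over $\overline K$.

Let $P$ be the kernel of the map $S\to L[z]$ given by $x_i\mapsto\theta_iz$. It is a homogeneous prime ideal, and $P\otimes_K\overline K$ is the ideal of these ten points. The height, the Hilbert function, Cohen-Macaulayness and the vanishing of $\delta$ are not affected by extension of the base field. The assertion follows.
\end{proof}

If we allow ideals which are not radical, the height can be lowered to four.

\begin{thm}\label{Four}
The ideal $J$ generated by seven general quadrics in $T=K[x_1,\ldots,x_4]$ is syzygetic, and $T/J$ has Hilbert function $(1,4,3)$. In particular, $J$ is a counterexample to Conjecture \ref{Conj}.
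\end{thm}

\begin{proof}
The last assertion follows from the others, since modules of finite length are Cohen-Macaulay. By Lemma \ref{SymHF}, it is enough to show that a general seven-dimensional $W\subseteq T_2$ satisfies (E1) and (E2), and that $\Sym^2W\to T_4$ is injective. These conditions are open on an irreducible Grassmannian, so we may check them on different examples.

For (E1) and (E2) we use the algebra of length eight studied in \cite{CEVV}. In the notation of Lemma \ref{Dual}, let $F$ be spanned by
\[
u=x_1x_2,\qquad v=x_3x_4,\qquad w=x_1x_3+x_2x_4.
\]
Then $B_3=uB_1\oplus vB_1$, which gives (E1). The annihilators of $u$ and $v$ in $B_1$ are $U=\langle x_1,x_2\rangle$ and $V=\langle x_3,x_4\rangle$, respectively. Multiplication by $w$ maps $U$ bijectively onto $uB_1$, and $V$ bijectively onto $vB_1$.

Let $\varphi\colon F\to B_1$ be as in Lemma \ref{Dual}. Both sides of $v\varphi(u)=u\varphi(v)$ must vanish, so $\varphi(u)\in V$ and $\varphi(v)\in U$. Then $w\varphi(u)=u\varphi(w)$ lies in $vB_1\cap uB_1=0$. Hence $\varphi(u)=0$ and $\varphi(w)\in U$. In the same way $\varphi(v)=0$ and $\varphi(w)\in V$. Thus $\varphi=0$, and (E2) holds.

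For the injectivity we use quadrics modelled on the coefficients of the square of a binary cubic (compare \cite{RSWY}). Rename the variables $a,b,c,d$, and put
\[
(q_0,\ldots,q_6)=(a^2,\ ab,\ ac+b^2,\ ad+bc,\ bd+c^2,\ cd,\ d^2).
\]
If $a,b,c,d$ have weights $0,1,2,3$, then $q_i$ has weight $i$. So it suffices to show that the products $q_iq_j$ $(i\le j)$ of a given weight are linearly independent. Reversing the order of the variables exchanges $q_i$ and $q_{6-i}$, so we only need the weights up to six. In each of the weights $0$ and $1$ there is a single product. In each row below, the monomial in brackets occurs in that product and in no earlier one.
\[
\begin{array}{c|llll}
2&q_1^2&q_0q_2\ [a^3c]\\
3&q_0q_3&q_1q_2\ [ab^3]\\
4&q_0q_4&q_1q_3\ [ab^2c]&q_2^2\ [b^4]\\
5&q_0q_5&q_1q_4\ [ab^2d]&q_2q_3\ [b^3c]\\
6&q_0q_6&q_1q_5\ [abcd]&q_3^2\ [b^2c^2]&q_2q_4\ [ac^3]
\end{array}
\]
This proves the independence.
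\end{proof}

The proof of Theorem \ref{Main} rests on the equality $66=126-60$. For $s$ points in $\mathbb P^n$ lying on $m=\binom{n+2}2-s$ independent quadrics, the corresponding equality is $\binom{m+1}2=\binom{n+4}4-(n+1)s$. It holds for five general points in $\mathbb P^3$, whose ideal is Gorenstein, and also for $(n,s)=(9,25)$.

\begin{quest}
Is the ideal of $25$ general points in $\mathbb P^9$ another counterexample to Conjecture \ref{Conj}?
\end{quest}

\section{When does the conjecture hold in height three}

In contrast with the previous section, we prove the following. No assumption on the characteristic or on the residue field is needed.

\begin{thm}\label{Three}
Let $I$ be a syzygetic ideal of height three in a ring $R$, such that $R/I$ and $I/I^2$ are Cohen-Macaulay. Then $R/I$ is Gorenstein in each of the following cases:
\begin{enumerate}
\item $R$ is a regular local ring, and $R/I$ has type at most two.
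\item $R$ is a polynomial ring over a field, $I$ is homogeneous, and $R/I$ has a pure resolution.
\end{enumerate}
\end{thm}

Let first $(R,\frm,k)$ be a regular local ring, let $I$ be as in the first sentence of the theorem, and let
\[
0\longrightarrow F_3\xrightarrow{\ d_3\ }F_2\xrightarrow{\ d_2\ }F_1\xrightarrow{\ d_1\ }R
\]
be the minimal free resolution of $R/I$. The rank $t$ of $F_3$ is the type of $R/I$. Put $\psi=d_3^*\colon F_2^*\to F_3^*$. The cokernel of $\psi$ is the canonical module of $R/I$, so its annihilator is $I$. We write $I_2(\psi)$ for the ideal of $2\times2$ minors of $\psi$.

\begin{prop}\label{Minors}
If $t\ge2$, then $I\subseteq I_2(\psi)$.
\end{prop}

\begin{proof}
We use Weyman's complex for a symmetric square \cite{We}; for its use in height three, compare \cite{Va}. Let $D^2F_3\subseteq F_3\otimes F_3$ be the module of symmetric tensors, and put
\begin{gather*}
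C_1=\Sym^2F_1,\qquad C_2=F_2\otimes F_1,\qquad C_3={\textstyle\bigwedge^2}F_2\oplus(F_3\otimes F_1),\\
C_4=F_3\otimes F_2,\qquad C_5=D^2F_3.
\end{gather*}
Define $\partial_i\colon C_i\to C_{i-1}$ by $\partial_5=1\otimes d_3$ and
\begin{align*}
\partial_2(v\otimes e)&=d_2(v)\,e,\\
\partial_3(v\wedge v',\,w\otimes e)&=v\otimes d_2(v')-v'\otimes d_2(v)+d_3(w)\otimes e,\\
\partial_4(w\otimes v)&=(d_3(w)\wedge v,\,-w\otimes d_2(v)).
\end{align*}
These maps form a complex. Put $Q=\Ker\partial_2$. The cokernel of $\partial_2$ is $\Sym^2I=I^2$, so
\begin{equation}\label{eq:square}
0\longrightarrow Q\longrightarrow F_2\otimes F_1\longrightarrow\Sym^2F_1\longrightarrow R\longrightarrow R/I^2\longrightarrow0
\end{equation}
is exact. Since $R/I^2$ is Cohen-Macaulay, it has projective dimension three. Hence $Q$ is free.

\begin{description}
\item[Claim] The complex $0\to C_5\to C_4\to C_3\to Q\to0$ is split exact at every prime which does not contain $I$.
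\end{description}
After localizing we may write $F_1=R\oplus E$ and $F_2=E\oplus F_3$, with the obvious maps $d_i$. The kernel of $E\otimes E\to\Sym^2E$ is a copy of $\bigwedge^2E$. Thus $\partial_3$ maps the summand $C'=\bigwedge^2E\oplus(F_3\otimes F_1)$ of $C_3$ bijectively onto $Q$. Moreover, $\partial_4$ induces the natural surjection
\[
C_4=(F_3\otimes E)\oplus(F_3\otimes F_3)\longrightarrow(F_3\otimes E)\oplus{\textstyle\bigwedge^2}F_3=C_3/C',
\]
whose kernel is $D^2F_3$. This proves the claim.

\smallskip
A prime of height at most two does not contain $I$. So the dual complex $0\to Q^*\to C_3^*\to C_4^*\to C_5^*$ is acyclic by the acyclicity lemma. In particular,
\[
{\textstyle\bigwedge^2}F_2^*\oplus(F_3^*\otimes F_1^*)\xrightarrow{\ \partial_4^*\ }F_3^*\otimes F_2^*\xrightarrow{\ \partial_5^*\ }\Sym^2F_3^*
\]
is exact. Here $\partial_5^*(y\otimes g)=y\,\psi(g)$, and the image of $\partial_4^*$ is generated by the elements
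\[
\psi(g)\otimes g'-\psi(g')\otimes g\qquad\text{and}\qquad y\otimes d_2^*(\xi),
\]
where $g,g'\in F_2^*$, $y\in F_3^*$ and $\xi\in F_1^*$.

Let $y_1,\ldots,y_t$ be a basis of $F_3^*$. For $z\in F_3^*\otimes F_2^*$, let $\rho(z)$ be the coefficient of $y_1\otimes y_2$ in $(1\otimes\psi)(z)$. Then $\rho$ sends the generators of the first kind into $I_2(\psi)$, and those of the second kind to zero. Now let $f\in I$, and choose $g_1,g_2$ with $\psi(g_i)=fy_i$. The element $z=y_1\otimes g_2-y_2\otimes g_1$ lies in the kernel of $\partial_5^*$, hence in the image of $\partial_4^*$. Therefore $f=\rho(z)\in I_2(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Three} (1)]
Suppose that $t=2$. Then $I_2(\psi)$ is the zeroth Fitting ideal of the cokernel of $\psi$, so it is contained in the annihilator $I$. By Proposition \ref{Minors}, the map
\[
\pi\colon{\textstyle\bigwedge^2}F_2^*\longrightarrow I,\qquad g\wedge g'\longmapsto\det(\psi(g),\psi(g')),
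\]
is surjective. Put $V=I/\frm I$ and $G=F_2^*\otimes k$. Then $\xi\mapsto\xi\circ\pi$ embeds $V^*$ in $\bigwedge^2G^*$. Since $I$ is not a complete intersection, $\dim_kV\ge4$.

Let $g_1,\ldots,g_n$ be a basis of $F_2^*$, and put $p_{ij}=\pi(g_i\wedge g_j)\in I$. These minors satisfy the Pl\"ucker relations
\[
p_{ij}p_{rs}-p_{ir}p_{js}+p_{is}p_{jr}=0.
\]
As $I$ is syzygetic, the relations already hold in $\Sym^2I$, and hence in $\Sym^2_kV$. So the scalars $\xi(p_{ij})$ satisfy them for every $\xi\in V^*$. This means that every nonzero element of $V^*\subseteq\bigwedge^2G^*$ is decomposable, and so defines a two-dimensional subspace of $G^*$.

Consider the subspaces defined by the members of a basis of $V^*$. They are distinct. Any two of them meet in a line, because the sum of the two basis vectors is decomposable. Hence they all lie in one three-dimensional subspace, or they all contain one line. The first case would give $\dim_kV\le3$. So $V^*\subseteq\lambda\wedge G^*$ for some $0\neq\lambda\in G^*$.

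Change the basis of $F_2^*$ so that $\lambda$ vanishes on the images of $g_2,\ldots,g_n$. Then $p_{ij}\in\frm I$ for all $i,j\ge2$. By Nakayama's lemma, $I=(p_{12},\ldots,p_{1n})$. Thus $I$ is contained in the ideal generated by the two coordinates of $\psi(g_1)$, and these lie in $\frm$. By Krull's height theorem $I$ has height at most two, which is a contradiction.
\end{proof}

For part (2) we need a numerical lemma.

\begin{lemma}\label{CS}
Let $R$ be a polynomial ring over a field, and let
\[
0\longrightarrow Q\longrightarrow R(-v)^{\gamma}\longrightarrow R(-u)^{\beta}\longrightarrow R
\]
be a graded free resolution of a module of codimension three. Then
\[
\beta\gamma(v-u)^2+\beta u^2\le\gamma v^2,
\]
with equality if $Q$ is generated in a single degree.
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_r$ be the degrees of a homogeneous basis of $Q$. By \eqref{eq:HK},
\[
r=1-\beta+\gamma,\qquad\sum w_i=\gamma v-\beta u,\qquad\sum w_i^2=\gamma v^2-\beta u^2.
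\]
Hence
\[
\sum_{i<j}(w_i-w_j)^2=r\sum w_i^2-\Bigl(\sum w_i\Bigr)^2=\gamma v^2-\beta u^2-\beta\gamma(v-u)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Three} (2)]
Write the minimal resolution of $R/I$ as
\[
0\longrightarrow R(-a-p-b)^t\longrightarrow R(-a-p)^n\longrightarrow R(-a)^m\longrightarrow R
\]
with $a,p,b>0$, and put $\alpha=a/p$. Suppose that $t\ge2$. Then $m\ge4$.

The entries of $\psi$ have degree $b$. Proposition \ref{Minors}, applied at the homogeneous maximal ideal, therefore gives $a\ge2b$. Taking $q(j)=(j-a-p)(j-a-p-b)$ in \eqref{eq:HK}, we get
\begin{equation}\label{eq:m}
m=(\alpha+1)\Bigl(1+\frac a{p+b}\Bigr)\ge\frac{(\alpha+1)(3\alpha+2)}{\alpha+2}=3\alpha-1+\frac4{\alpha+2}.
\end{equation}

Next we use Lemma \ref{CS} twice. For the resolution of $R/I$ it gives
\[
m\alpha^2/n=(\alpha+1)^2-m.
\]
For the graded form of \eqref{eq:square} we have $\beta=\binom{m+1}2$, $\gamma=mn$, $u=2a$ and $v=2a+p$, and it gives
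\[
\frac{m(m+1)}2+\frac{2(m+1)\alpha^2}n\le(2\alpha+1)^2.
\]
Eliminating $n$ and multiplying by $2m$, we obtain
\begin{equation}\label{eq:g}
\Phi(\alpha):=(m-1)(m^2-2m-4-4\alpha^2)+8\alpha\le0.
\end{equation}

\begin{description}
\item[Case 1] $m\ge7$.
\end{description}
By \eqref{eq:m} we have $\alpha<(m+1)/3$. Hence
\[
m^2-2m-4-4\alpha^2>(5m^2-26m-40)/9>0,
\]
which contradicts \eqref{eq:g}.

\begin{description}
\item[Case 2] $4\le m\le6$.
\end{description}
The right-hand side of \eqref{eq:m} increases with $\alpha>0$ and equals $6$ at $\alpha=2$. So $\alpha\le2$, and then \eqref{eq:m} gives $\alpha\le m/3$. The function $\Phi$ is concave and $\Phi(0)>0$. For $m=4,5,6$ the value $\Phi(m/3)$ is $4/3$, $116/9$ and $36$, respectively. Hence $\Phi(\alpha)>0$, which again contradicts \eqref{eq:g}.
\end{proof}

\begin{remark}\label{HeightTwo}
Conjecture \ref{Conj} is trivial in height one. In height two (compare \cite{He}) it follows from the complex in Proposition \ref{Minors}, with $F_3=0$. Indeed, $R/I^2$ then has projective dimension two, so $Q$ is a direct summand of $C_2$. The map $\partial_3\colon\bigwedge^2F_2\to Q$ of free modules is bijective at all primes of height at most one, so it is bijective. Its image lies in $\frm C_2$. Hence $\bigwedge^2F_2=0$, and $I$ is a complete intersection.
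\end{remark}

\end{document}
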